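\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Hol}{\on{Hol}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hh}{\tfrac12}
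\newcommand{\Cour}[1]{[\![#1]\!]}

\begin{document}
\title[The Cartan-Dirac structure from connections]{A short derivation of the Cartan-Dirac structure from the space of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A 2-form on a homogeneous space $Q$ is determined by its contractions with the generating vector fields $\xi_Q$. These contractions can be prescribed almost freely: 1-forms $\beta(\xi)$, depending linearly on $\xi$, come from a 2-form as soon as $\iota(\xi_Q)\beta(\xi)=0$ for all $\xi$.

This remark is also useful in infinite dimensions. Let $G$ be a connected Lie group with an invariant metric on its Lie algebra $\g$. The space $\A_\II$ of connections on the interval $\II=[0,1]$ is homogeneous under the gauge group $G_\II$. Dividing by the gauge transformations that fix both end points gives the \emph{holonomy fibration}
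\[ \Hol\colon \A_\II\to G. \]
Cabrera, Gualtieri and Meinrenken \cite{CGM} showed that the formal Lie-Poisson structure on $\A_\II$ makes sense as a Dirac structure, and that it reduces to the \emph{Cartan-Dirac structure} on $G$. Their theorem identifies the whole reduced Courant algebroid, together with its symmetries, its splitting, and the Dirac structures coming from all Lagrangian boundary conditions.

The proof in \cite{CGM} has three stages. The orthogonal space to the gauge generators is found by solving a differential equation, with the help of a principal connection. The reduction theory of \cite{BCG}, carried over to Hilbert manifolds, then supplies the bracket. A further calculation gives the reduced splitting. Connections on the circle require a second argument, which uses distributional covectors and the Atiyah algebroid of the path fibration.

In this paper, we replace these steps by the opening remark. The group $G_\II$ acts on both $\A_\II$ and $G$, and each action comes with a natural family of 1-forms. By an integration by parts, the difference of the two families satisfies $\iota(\xi_{\A})\beta(\xi)=0$. It therefore defines a 2-form $\varpi$. After twisting by $\varpi$, the generators of the structure group are just the vertical vector fields, and the reduction amounts to pushing vectors forward. The bracket, the Dirac structures and the splitting can then be read off together. For the circle, one restricts $\varpi$.

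The form $\varpi$ itself is well known, up to sign conventions. Alekseev, Malkin and Meinrenken \cite[Section 8.1]{AMM} introduced it by an integral formula and computed its differential and its contractions; see also \cite{LMS}. In \cite{CGM} it is built from a principal connection. Closest to our argument is the work of Alekseev and Meinrenken \cite{AM}, who obtain $\varpi$ from a lifting problem. They observe, in the setting of Atiyah algebroids, that a 2-form with basic differential turns a reduction into a twisted Courant algebroid \cite[Section 3.6]{AM}; Lemma \ref{lem:red} below is a version of this. They also note that equivariant 3-forms on a finite-dimensional homogeneous space have unique primitives \cite[Section 3.5]{AM}. The linear algebra of our opening remark is that of the leafwise 2-forms of a Dirac structure \cite{Cou}. What we add is that, on the interval, the contraction formula can serve as the \emph{definition} of $\varpi$, and that its other properties and the full theorem then follow in a few lines.

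Sections \ref{sec:courant} and \ref{sec:conn} set up the objects in the theorem, and Section \ref{sec:main} proves it. The last two sections deduce the version for the circle and the correspondence of Hamiltonian spaces. No result of \cite{CGM}, and no general reduction theorem, is assumed.

\section{Twisted Courant algebroids}\label{sec:courant}
In this section we fix conventions and treat the one elementary case of reduction that will be needed. Manifolds, bundles and Lie groups are modeled on Hilbert spaces. Sections are smooth, and may be defined only locally.

\subsection{The Courant bracket}\label{subsec:bracket}
For a closed 3-form $\eta$ on $Q$, let $\T Q_\eta$ be the bundle $TQ\oplus T^*Q$, with anchor the projection to $TQ$, with metric $\la v_1+\mu_1,v_2+\mu_2\ra=\mu_1(v_2)+\mu_2(v_1)$, and with bracket
\begin{equation}\label{eq:bracket}
\Cour{v_1+\mu_1,v_2+\mu_2}=[v_1,v_2]+\cL_{v_1}\mu_2-\iota_{v_2}(\ud\mu_1+\iota_{v_1}\eta).
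\end{equation}
We write $\T Q$ if $\eta=0$. A 2-form $\varpi$ with $\ud\varpi=-\eta$ gives an isomorphism of Courant algebroids \cite{SW}
\begin{equation}\label{eq:tau}
\tau_\varpi\colon \T Q\to \T Q_\eta,\qquad v+\mu\mapsto v+\mu-\iota_v\varpi,
\end{equation}
because $\cL_{v_1}\iota_{v_2}\varpi-\iota_{v_2}\ud\iota_{v_1}\varpi=\iota_{[v_1,v_2]}\varpi+\iota_{v_2}\iota_{v_1}\ud\varpi$.

A \emph{Dirac structure} is a subbundle $E=E^\perp$ whose sections are closed under the bracket. The last condition means that $\la\Cour{\sigma_1,\sigma_2},\sigma_3\ra$ vanishes on sections of $E$. On sections of any Lagrangian subbundle this expression is skew-symmetric, and pointwise in $\sigma_3$; hence it is pointwise in all three arguments. A Dirac structure $E\subseteq\T Q$ with $E\cap TQ=0$ is a \emph{weak Poisson structure}.

Suppose a Lie group acts on $Q$ preserving $\eta$, with generating vector fields $\xi_Q=\frac{\ud}{\ud t}|_{t=0}\exp(-t\xi)$. An equivariant linear family of sections $\varrho(\xi)=\xi_Q+\mu(\xi)$ is a family of \emph{generators} if $\Cour{\varrho(\xi),\cdot}=\cL_{\xi_Q}$. By \eqref{eq:bracket}, this holds whenever $\ud\mu(\xi)=-\iota(\xi_Q)\eta$. Equivariance then gives $\Cour{\varrho(\xi),\varrho(\zeta)}=\varrho([\xi,\zeta])$.

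\subsection{Reduction along a principal bundle}
Let $\pi\colon Q\to B$ be a principal $N$-bundle, with generators spanning an isotropic subbundle $K$. The \emph{reduced Courant algebroid} \cite{BCG} is the bundle
\[ (K^\perp/K)/N\to B, \]
with metric, anchor and bracket computed on $N$-invariant sections of $K^\perp$. An invariant Dirac structure $E\supseteq K$ reduces to $(E/K)/N$.

Consider the case that $K$ is the vertical bundle $V=\ker T\pi$, inside $\T Q_{\pi^*\eta}$ for a closed 3-form $\eta$ on $B$. Then $V^\perp=TQ\oplus\pi^*T^*B$, and we put
\[ p\colon V^\perp\to \T B_\eta,\qquad v+\pi^*\nu\mapsto \pi_*v+\nu. \]

\begin{lemma}\label{lem:red}
The reduction of $\T Q_{\pi^*\eta}$ by $V$ is well defined, and $p$ identifies it with $\T B_\eta$. The $N$-invariant Dirac structures containing $V$ are exactly the pre-images $p^{-1}(E)$ of Dirac structures $E\subseteq\T B_\eta$.
\end{lemma}
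\begin{proof}
The map $p$ is $N$-invariant and fiberwise onto, has kernel $V$, and respects metrics and anchors. An invariant section of $V^\perp$ has the form $v+\pi^*\nu$, where $\nu$ is a 1-form on $B$ and $v$ is $\pi$-related to a vector field on $B$. Local trivializations provide such lifts for all sections of $\T B_\eta$. Each term of \eqref{eq:bracket} is natural with respect to related vector fields and pullbacks of forms. Hence the bracket of two lifts is a lift of the bracket, proving the first claim.

A Lagrangian subbundle containing $V$ lies in $V^\perp$, and $p^{-1}(E)^\perp=p^{-1}(E^\perp)$. So the invariant ones are the $p^{-1}(E)$ with $E$ Lagrangian. Evaluating $\la\Cour{\sigma_1,\sigma_2},\sigma_3\ra$ on invariant lifts, we see that it vanishes for $p^{-1}(E)$ if and only if it vanishes for $E$.
\end{proof}

\subsection{The Cartan-Courant algebroid}
From now on $G$ is a connected finite-dimensional Lie group, and a dot denotes a non-degenerate $\Ad$-invariant symmetric bilinear form on $\g$. Give $\dd=\g\oplus\g$ the metric $\la X,Y\ra=X_1\cdot Y_1-X_0\cdot Y_0$. The action $(g_0,g_1).a=g_0ag_1^{-1}$ of $G\times G$ on $G$ has generating vector fields $X_G=X_1^L-X_0^R$.

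The \emph{Cartan-Courant algebroid} is $\bA=G\times\dd$, with anchor $X\mapsto X_G$, and with the Courant bracket that extends the Lie bracket of constant sections. The constant sections generate the action of $G\times G$. Each Lagrangian Lie subalgebra $\s\subseteq\dd$ gives a Dirac structure $E^{(\s)}=G\times\s$, and the diagonal $\g_\Delta$ gives the \emph{Cartan-Dirac structure}. In terms of the Maurer-Cartan forms, the standard splitting of $\bA$ is
\[ j\colon TG\to\bA,\qquad j(v)=\hh\big(-\iota_v\theta^R,\ \iota_v\theta^L\big). \]

We recall the description of $\bA$ by differential forms \cite{ABM}. Let
\[ \eta=\tfrac1{12}\theta^L\cdot[\theta^L,\theta^L],\qquad \alpha(X)=\hh(\theta^L\cdot X_1+\theta^R\cdot X_0). \]
The family $\alpha$ is $G\times G$-equivariant. Invariance of the metric and the Maurer-Cartan equations give, respectively,
\begin{equation}\label{eq:alpha}
\iota(X_G)\alpha(X)=\hh\la X,X\ra,\qquad \ud\alpha(X)=-\iota(X_G)\eta.
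\end{equation}
Thus the sections $X_G+\alpha(X)$ of $\T G_\eta$ are generators, with the same pairings, anchors and brackets as the constant sections of $\bA$. As the two bundles have equal rank, we obtain an equivariant isomorphism
\begin{equation}\label{eq:ident}
\bA\cong\T G_\eta,\qquad X\mapsto X_G+\alpha(X),
\end{equation}
which we use to identify them. Since $\alpha(j(v))=0$, it turns $j$ into the inclusion of $TG$.

\section{Connections on the interval}\label{sec:conn}
We now describe the infinite-dimensional side, in the setting of \cite{CGM}. Fix a real number $r\ge0$.

\subsection{The holonomy fibration}
Let $\A=\A_\II$ be the space of $\g$-valued 1-forms on $\II$ of Sobolev class $r$. The Hilbert Lie group $G_\II$ of paths of class $r+1$ acts smoothly by $k\cdot A=\Ad_kA-k^*\theta^R$. For $\xi$ in its Lie algebra $\g_\II$,
\[ \xi_\A|_A=\partial_A\xi=\partial\xi+[A,\xi]. \]
Write $b$ for the maps $G_\II\to G\times G$ and $\g_\II\to\dd$ given by evaluation at $0$ and $1$. Both are onto; let $N$ and $\n$ be their kernels.

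The only analytic fact we need is the existence and smooth dependence of parallel transport: the equation $g^*\theta^L=A$, $g(0)=e$, has a unique solution $g_A\in G_\II$, and $A\mapsto g_A$ is a diffeomorphism onto the group of paths starting at $e$. Put $\Hol(A)=g_A(1)$. Since $g_{k\cdot A}=k(0)g_Ak^{-1}$, the map $\Hol\colon\A\to G$ is a principal $N$-bundle, and is equivariant with respect to $b$. In particular,
\[ \Hol_*\xi_\A=(b\xi)_G. \]
We have $A=g_A^{-1}\cdot0$ and $\partial_A=\Ad_{g_A^{-1}}\circ\,\partial\circ\Ad_{g_A}$. Hence $\partial_A\colon\g_\II\to T_A\A$ is onto, with a right inverse that is smooth in $A$:
\begin{equation}\label{eq:inverse}
(P_Aa)(t)=\Ad_{g_A(t)^{-1}}\int_0^t\Ad_{g_A}a.
\end{equation}

\subsection{Generators and boundary conditions}
For $\xi\in\g_\II$, let $\la\ud A,\xi\ra$ be the constant 1-form $a\mapsto\int_\II a\cdot\xi$ on $\A$. These forms are closed and equivariant, so
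\[ \varrho(\xi)=\xi_\A+\la\ud A,\xi\ra \]
are generators for the action of $G_\II$ on $\T\A$. Since $\xi\cdot\partial_A\xi=\hh\partial(\xi\cdot\xi)$,
\begin{equation}\label{eq:green}
\iota(\xi_\A)\la\ud A,\xi\ra=\hh\la b\xi,b\xi\ra.
\end{equation}
For a subspace $\s\subseteq\dd$, let $\E^{(\s)}\subseteq\T\A$ consist of the values of all $\varrho(\xi)$ with $b\xi\in\s$. The \emph{Lie-Poisson structure} is $\E^{(\g_\Delta)}$. The generators of $N$ span $K=\E^{(0)}$, which is isotropic by \eqref{eq:green}. Our object is the reduction $(\T\A)_\red=(K^\perp/K)/N$.

\subsection{Splittings}\label{subsec:split}
An isotropic splitting of $\T\A$ has the form $a\mapsto a+\iota_a\varpi$ for a 2-form $\varpi$. It is \emph{basic} if $\varpi$ is $N$-invariant and
\[ \iota(\xi_\A)\varpi=\la\ud A,\xi\ra,\qquad \xi\in\n. \]
Its image then lies between $K$ and $K^\perp$, and descends to a splitting of the reduction. This condition prescribes $\varpi$ whenever one argument is vertical. The basic splitting \emph{defined by a principal connection} $\theta$ is the one for which $\varpi$ vanishes on pairs of horizontal vectors. (In \cite{CGM}, this 2-form is written as $-\la\ud A,\theta\ra+\hh\la\partial_A\theta,\theta\ra$.)

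Let $\chi\in C^\infty(\II)$ with $\chi(0)=0$ and $\chi(1)=1$. The corresponding \emph{standard connection} has horizontal spaces
\begin{equation}\label{eq:hor}
H_A=\big\{\partial_A(\chi\Ad_{g_A^{-1}}Y)=(\Ad_{g_A^{-1}}Y)\,\partial\chi\ \big|\ Y\in\g\big\}.
\end{equation}
The displayed vector projects to $Y^R$, and the subbundle $H$ is $G_\II$-invariant.

\section{Reduction along the holonomy map}\label{sec:main}
The first equation in \eqref{eq:alpha} and equation \eqref{eq:green} have the same right hand side. We shall derive the theorem from this coincidence.

\subsection{The 2-form}
\begin{proposition}\label{prop:varpi}
There is a unique 2-form $\varpi$ on $\A$ such that
\begin{equation}\label{eq:varpi}
\iota(\xi_\A)\varpi=\la\ud A,\xi\ra-\Hol^*\alpha(b\xi),\qquad \xi\in\g_\II.
\end{equation}
It is $G_\II$-invariant, satisfies $\ud\varpi=-\Hol^*\eta$, and vanishes on pairs of horizontal vectors for every standard connection.
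\end{proposition}
\begin{proof}
Call the right hand side $\beta(\xi)$. By \eqref{eq:alpha} and \eqref{eq:green}, $\iota(\xi_\A)\beta(\xi)=0$. At any $A$, the bilinear form $(\xi,\zeta)\mapsto\beta(\xi)(\partial_A\zeta)$ is therefore skew-symmetric. It depends on $\zeta$ only through $\partial_A\zeta$, and so it depends on $\xi$ only through $\partial_A\xi$. Since $\partial_A$ is onto, it descends to a unique skew form $\varpi_A$ on $T_A\A$. The formula $\iota_a\varpi_A=\beta(P_Aa)|_A$, with $P_A$ as in \eqref{eq:inverse}, shows that $\varpi$ is smooth.

Since $\beta$ is equivariant, uniqueness implies that $\varpi$ is invariant. Cartan's formula and \eqref{eq:alpha} now give
\[ \iota(\xi_\A)\ud\varpi=-\ud\beta(\xi)=\Hol^*\ud\alpha(b\xi)=-\iota(\xi_\A)\Hol^*\eta. \]
The vectors $\xi_\A$ fill every tangent space, so $\ud\varpi=-\Hol^*\eta$.

By invariance, it suffices to check the last claim at $A=0$. There, \eqref{eq:varpi} with $\xi=\chi Y$ gives
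\[ \varpi(Y\partial\chi,Z\partial\chi)=(Y\cdot Z)\int_\II\chi\,\partial\chi-\hh Y\cdot Z=0.\qedhere \]
\end{proof}

\subsection{The reduction theorem}
We can now prove the main theorem of \cite[Section 5.3]{CGM}.

\begin{theorem}[Cabrera-Gualtieri-Meinrenken]\label{th:main}
For every $r\ge0$, the bundle $K^\perp$ consists of the elements $\varrho(\xi)|_A$ with $\xi\in\g_\II$, and the map
\begin{equation}\label{eq:map}
\varrho(\xi)|_A\mapsto\big(\Hol(A),\,\xi(0),\,\xi(1)\big)
\end{equation}
induces an isomorphism of Courant algebroids $(\T\A_\II)_\red\cong\bA$. Moreover:
\begin{enumerate}
\item[(a)] The isomorphism intertwines the actions of $G_\II/N=G\times G$ and their generators.
\item[(b)] For each Lagrangian Lie subalgebra $\s\subseteq\dd$, the bundle $\E^{(\s)}$ is a weak Poisson structure, with reduction $E^{(\s)}$. In particular, the Lie-Poisson structure reduces to the Cartan-Dirac structure.
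\item[(c)] The basic splitting defined by any standard connection is $G_\II$-invariant and reduces to $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:varpi} and \eqref{eq:tau}, $\tau_\varpi$ is a $G_\II$-equivariant isomorphism $\T\A\to\T\A_{\Hol^*\eta}$, and
\begin{equation}\label{eq:straight}
\tau_\varpi\varrho(\xi)=\xi_\A+\Hol^*\alpha(b\xi).
\end{equation}
Taking $\xi\in\n$, we see that it maps $K$ onto the vertical bundle. By Lemma \ref{lem:red}, the equivariant map
\[ q=p\circ\tau_\varpi\colon K^\perp\to\T G_\eta=\bA \]
has kernel $K$ and identifies $(\T\A)_\red$ with $\bA$.

For any $\xi\in\g_\II$, equation \eqref{eq:straight} shows that $\varrho(\xi)$ lies in $K^\perp$ and that $q$ sends it to $(b\xi)_G+\alpha(b\xi)$. Under \eqref{eq:ident}, this is the constant section $b\xi$. This proves (a). Since $b$ is onto and $\ker q=K\subseteq\E^{(\s)}$, it also gives
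\[ \E^{(\s)}=q^{-1}(G\times\s) \]
for every subspace $\s$. The case $\s=\dd$ describes $K^\perp$ and shows that $q$ is the map \eqref{eq:map}. If $\s$ is a Lagrangian Lie subalgebra, then by Lemma \ref{lem:red} $\E^{(\s)}$ is a Dirac structure with reduction $E^{(\s)}$. It meets $T\A$ trivially, because $\la\ud A,\xi\ra=0$ forces $\xi=0$. This proves (b).

Finally, by Proposition \ref{prop:varpi} the basic splitting defined by any standard connection is $a\mapsto a+\iota_a\varpi$. It is invariant, and $q(a+\iota_a\varpi)=p(a)=\Hol_*a$. Under \eqref{eq:ident}, this vector is $j(\Hol_*a)$, proving (c).
\end{proof}

\section{Connections on the circle}\label{sec:circle}
Transitivity was used only in Proposition \ref{prop:varpi}. The conclusions of that proposition pass to the circle by restriction.

\subsection{The loop group action}
Let $\A_{S^1}$ be the space of connections of class $r$ on $S^1=\R/\Z$. Let $LG$ be the group of loops of class $r+1$, and $L_0G$ the subgroup of loops based at $e$. Restriction to $\II$ is a continuous, injective, $LG$-equivariant linear map $i\colon\A_{S^1}\to\A_\II$. We write $\Hol$ also for $\Hol\circ\, i$.

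A standard connection is again given by \eqref{eq:hor}, where now $\chi$ must extend smoothly by the constants $0$ and $1$. Then $H_A\subseteq T_A\A_{S^1}$, so $\Hol$ is a submersion. It is onto because $G$ is connected. Parallel transport along $\R$ satisfies $g_A(t+1)=\Hol(A)g_A(t)$. Hence, if $A$ and $A'$ have the same holonomy, $g_{A'}^{-1}g_A$ is periodic, and is the unique based loop taking $A$ to $A'$. Thus $\Hol\colon\A_{S^1}\to G$ is a principal $L_0G$-bundle.

For $A\in\A_{S^1}$, let
\[ R_A=\{\xi\in\g_\II\mid \partial_A\xi\in T_A\A_{S^1}\}. \]
The formula $\varrho(\xi)|_A=\partial_A\xi+\la\ud A,\xi\ra$ defines an element of $\T_A\A_{S^1}$ for each $\xi\in R_A$. For $\xi\in L\g$ these elements are generators for the action of $LG$, and span the Lie-Poisson structure $\E$. Let $K\subseteq\E$ be the part spanned by the generators of $L_0G$. Basic splittings are defined as in Section \ref{subsec:split}.

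\subsection{Reduction by based loops}
The following is the result of \cite[Section 6.2]{CGM}; its consequence for Hamiltonian spaces is included in Proposition \ref{prop:ham}.

\begin{theorem}\label{th:circle}
The fibers of $K^\perp$ are $\varrho(R_A)|_A$, and \eqref{eq:map} induces an isomorphism $(\T\A_{S^1})_\red\cong\bA$, equivariant for $LG/L_0G=G$. The bundle $\E$ is a weak Poisson structure, and reduces to the Cartan-Dirac structure. The basic splitting defined by a standard connection reduces to $j$.
\end{theorem}
\begin{proof}
The form $i^*\varpi$ is $LG$-invariant, has differential $-\Hol^*\eta$, and vanishes on pairs of horizontal vectors. It satisfies \eqref{eq:varpi} at $A$ for all $\xi\in R_A$. Exactly as for Theorem \ref{th:main}, the equivariant map $q=p\circ\tau_{i^*\varpi}$ has kernel $K$, identifies the reduction with $\bA$, takes the basic splitting to $j$, and sends $\varrho(\xi)|_A$ to $(\Hol(A),b\xi)$.

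Now $b(L\g)=\g_\Delta$. The space $R_A$ contains $L\g$ as well as the paths $\chi\Ad_{g_A^{-1}}Y$, whose boundary values fill $0\oplus\g$. Hence $b(R_A)=\dd$. Since $K\subseteq\E$, it follows that $\varrho(R_A)|_A=K_A^\perp$ and $\E=q^{-1}(G\times\g_\Delta)$. Lemma \ref{lem:red} shows that $\E$ is a Dirac structure with the stated reduction, and $\E\cap T\A_{S^1}=0$ as before.
\end{proof}

\section{Hamiltonian spaces}
The same twist gives the correspondence of Hamiltonian spaces from \cite[Sections 5.4 and 6.2]{CGM}, which extends \cite[Theorem 8.3]{AMM}.

\subsection{Description by Dirac structures}
Let a group $S$ act on $\T Q_\eta$, with generators $\varrho(\xi)=\xi_Q+\mu(\xi)$ that span a Dirac structure. A \emph{Hamiltonian $S$-space} \cite{BIS} is an $S$-manifold $M$ with an equivariant map $\Phi\colon M\to Q$ and an invariant Courant morphism from $\T M$ to $\T Q_\eta$ over $\Phi$, such that $\xi_M$ is, at each point, the only tangent vector related to $\varrho(\xi)$.

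Here a Courant morphism is a Lagrangian subbundle of $\T Q_\eta\times\overline{\T M}$ along the graph of $\Phi$, with anchor tangent to the graph, and closed under brackets. The bar reverses the metric, and can be removed by changing the sign of covectors on $M$. Such a subbundle contains the conormal bundle of the graph. It is therefore the pre-image of a Lagrangian subbundle $L\subseteq\T M_{\Phi^*\eta}$ under restriction of covectors to the graph:
\[ v+\mu\ \sim\ \Phi_*v+\nu\quad\Longleftrightarrow\quad v+\Phi^*\nu-\mu\in L. \]
For sections with anchor tangent to the graph, restriction commutes with \eqref{eq:bracket}. So closure under brackets means that $L$ is a Dirac structure. A Hamiltonian $S$-space is thus given by an equivariant map $\Phi$ and an invariant Dirac structure $L\subseteq\T M_{\Phi^*\eta}$ such that
\begin{equation}\label{eq:ham}
\xi_M+\Phi^*\mu(\xi)\in L\ \text{ for all }\xi,\qquad L\cap\ker T\Phi=0.
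\end{equation}
It is \emph{exact} if $L$ projects onto $TM$, that is, if $L=\{v-\iota_v\omega\}$ for a 2-form $\omega$.

\subsection{The correspondence}
For the interval, let $S\subseteq G\times G$ be a Lie subgroup with Lagrangian Lie algebra $\s$, and put $\cS=b^{-1}(S)$ and $\E=\E^{(\s)}$. For the circle, let $S$ be the diagonal, put $\cS=LG$, and read $\A_{S^1}$, $L_0G$, $i^*\varpi$ for $\A$, $N$, $\varpi$.

\begin{proposition}\label{prop:ham}
The quotient $\M\mapsto M=\M/N$ gives a bijection, up to isomorphism, between Hamiltonian $\cS$-spaces for $(\T\A,\E)$ and Hamiltonian $S$-spaces for $(\bA,E^{(\s)})$. One space is exact if and only if the other is.
\end{proposition}
\begin{proof}
Let $\Psi\colon\M\to\A$ be $\cS$-equivariant. Local trivializations of $\Hol$ pull back to make $\pi\colon\M\to M$ a principal $N$-bundle. It is the pullback of $\Hol$ under the induced map $\Phi\colon M\to G$. Conversely, every $S$-equivariant $\Phi$ arises in this way, from $\M=M\times_G\A$.

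Apply $\tau_{\Psi^*\varpi}$ to $\T\M$. It fixes $\ker T\Psi$, and by \eqref{eq:varpi} it takes $\xi_\M+\Psi^*\la\ud A,\xi\ra$ to $\xi_\M+\pi^*\Phi^*\alpha(b\xi)$. Hence Hamiltonian structures on $(\M,\Psi)$ correspond to invariant Dirac structures $L'\subseteq\T\M_{\pi^*\Phi^*\eta}$ that contain the latter sections and satisfy $L'\cap\ker T\Psi=0$. Such an $L'$ contains the vertical bundle. By Lemma \ref{lem:red}, $L'=p^{-1}(L)$ for a unique $S$-invariant Dirac structure $L\subseteq\T M_{\Phi^*\eta}$.

Now $p$ sends $\xi_\M+\pi^*\Phi^*\alpha(b\xi)$ to $(b\xi)_M+\Phi^*\alpha(b\xi)$, and maps $\ker T\Psi$ isomorphically onto $\ker T\Phi$. So the two conditions on $p^{-1}(L)$ are equivalent to \eqref{eq:ham} for $L$. Finally, $p^{-1}(L)$ projects onto $T\M$ if and only if $L$ projects onto $TM$.
\end{proof}

\begin{remark}
In the exact case, the proof shows that the 2-forms $\sigma$ on $\M$ and $\omega$ on $M$ are related by $\pi^*\omega=\sigma+\Psi^*\varpi$.
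\end{remark}

\end{document}
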